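\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,enumitem,hyperref}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\set}{\lbrace}{\rbrace}
\DeclarePairedDelimiter{\jb}{\langle}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

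\title[Eigenvalues of rough first order perturbations]{The sharp regularity for eigenvalue bounds of non-self-adjoint Dirac and drift operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Dirac operators with non-Hermitian potentials, Laplacians with a drift and damped wave equations on $\R^d$, $d \geq 2$. For continuous short range coefficients, the non-real eigenvalues are known to form a bounded set. We show that continuity cannot be dropped and find the sharp Sobolev regularity that can replace it. All bounded, compactly supported coefficients in $H^s$ produce finitely many eigenvalues if and only if $s \geq (d-1)/4$; below this threshold, eigenvalues can escape to infinity. The same threshold decides $L^2$ well-posedness of the Schr\"odinger equation with a bounded, compactly supported drift.
\end{abstract}

\maketitle

\section{Introduction}

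A bounded, compactly supported complex potential cannot create arbitrarily large eigenvalues of a Schr\"odinger operator, because the truncated free resolvent decays at high energy. This explanation is unavailable for the three problems
\begin{gather}
H = -\Delta + b\cdot\nabla + V, \label{eq:H}\\
\cD = \cD_0 + W, \qquad \cD_0 = -i\alpha\cdot\nabla + m\alpha_0, \label{eq:D}\\
(-\Delta - z^2 + iza)u = 0 \label{eq:W}
\end{gather}
on $\R^d$, $d \geq 2$. Here $m \geq 0$, the Hermitian matrices $\alpha_0,\dots,\alpha_d$ satisfy $\alpha_j\alpha_l + \alpha_l\alpha_j = 2\delta_{jl}$, and \eqref{eq:W} describes the solutions $e^{izt}u$ of the wave equation with damping $a$. All coefficients are bounded and may be complex, and $W$ is matrix-valued. We call $b$, $W$ and $a$ the \textit{leading coefficients}. In each case the Birman--Schwinger operator stays bounded at high energy, but its norm does not tend to zero.

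By the \textit{eigenvalues} of these problems we mean the eigenvalues of $H$ outside $[0,\infty)$, those of $\cD$ outside the spectrum of $\cD_0$, and the non-real $z$ for which \eqref{eq:W} has a non-zero solution in $H^2$. We determine how much regularity a leading coefficient of arbitrary size needs for the eigenvalues to be bounded in magnitude and finite in number.

\subsection{Existing Results for First Order Perturbations}

For $-\Delta + V$, the magnitude of the eigenvalues was bounded by Abramov, Aslanyan and Davies \cite{AAD} and by Frank \cite{Frank}, and their number, in odd dimensions, by Frank, Laptev and Safronov \cite{FLS}. These bounds involve only the size of $V$.

For Dirac operators, Cuenin, Laptev and Tretter \cite{CLT} enclosed the eigenvalues in two discs when $d=1$ and $W$ is small in $L^1$. D'Ancona, Fanelli and Schiavone \cite{DFS} obtained such an enclosure for $d \geq 2$, again for small $W$. The enclosures of \cite{Cuenin,FK} allow large potentials but are unbounded. Enclosures for \eqref{eq:W} can be found in \cite{KK}.

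The results closest to ours are due to Erdo\u{g}an, Goldberg and Schlag \cite{EGS} and to Erdo\u{g}an, Goldberg and Green \cite{EGG}. They show that, for \emph{continuous} short range leading coefficients of any size, a high power of the Birman--Schwinger operator is small at high energy. The argument does not use symmetry, and it confines the non-real spectrum of $\cD$ to a compact set \cite[Corollary 1.3]{EGG}. The matter of relaxing continuity is raised after \cite[Theorem 1.1]{EGS}, where spaces of Stein--Tomas type are suggested as a tool. For self-adjoint magnetic operators, Vodev \cite{Vodev} proved the high energy resolvent estimate with merely bounded coefficients, and \cite{MPS} extends this to $d = 2$. To our knowledge, it has remained open whether continuity can be dropped without self-adjointness, even for compactly supported coefficients.

There is a parallel gap for the equation $i\partial_t u = Hu$. Well-posedness in $L^2$ for large decaying drifts goes back to Mizohata \cite{Mizohata} and Doi \cite{Doi} in the smooth case. The low regularity theory of Marzuola, Metcalfe and Tataru \cite{MMT} still requires enough derivatives to make the drift continuous.

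\subsection{Summary of Results}

Our condition on a leading coefficient $A$ is that, for all $\rho,\delta > 0$,
\begin{equation}\label{eq:reg}
\big|\set{x : |x| \leq \rho,\ |A(x+h) - A(x)| > \delta}\big| = o\big(|h|^{(d-1)/2}\big) \quad\text{as}\quad h \to 0.
\end{equation}
It holds for continuous functions, for bounded functions in $H^{(d-1)/4}_{\mathrm{loc}}$, and for sums of these (Lemma \ref{lem:sobolev}). Table \ref{tab} places our results next to the earlier ones.

\begin{table}[t]
\centering
\begin{tabular}{|p{2.7cm}||p{4cm}|p{4.2cm}|}
\hline
 & Earlier work & This paper \\
\hline\hline
Bounded set of eigenvalues & Continuous \cite{EGS,EGG} \newline or small \cite{DFS} & Condition \eqref{eq:reg} \newline Theorem \ref{thm:mag} \\
\hline
Unbounded set of eigenvalues & No compactly supported example known to us & \eqref{eq:reg} with $O$ in place of $o$ \newline Theorem \ref{thm:infinite} \\
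\hline
Cauchy problem in $L^2$ & Smooth \cite{Mizohata,Doi} or high Sobolev regularity \cite{MMT} & Condition \eqref{eq:reg}, sharp \newline Theorem \ref{thm:cauchy} \\
\hline
\end{tabular}
\vspace{2mm}
\caption{Hypotheses on a bounded, decaying leading coefficient.}
\label{tab}
\end{table}

The positive results require no smallness.
\begin{enumerate}[label=(\Alph*)]
\item (Theorem \ref{thm:mag}) If the coefficients are $O(|x|^{-1-\epsilon})$ at infinity and the leading coefficient satisfies \eqref{eq:reg}, then the eigenvalues of each of \eqref{eq:H}--\eqref{eq:W} form a bounded set.
\item (Theorem \ref{thm:finite}) If, in addition, the coefficients have compact support, then there are finitely many eigenvalues.
\end{enumerate}
To prove (A), we split a solution according to its direction of propagation, as in \cite{EGS}, and estimate each part with a weight of the kind used by Doi \cite{Doi}. The Stein--Tomas theorem shows that the parts decouple under \eqref{eq:reg}.

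Our main result is that boundedness of the coefficient is not enough, and that \eqref{eq:reg} is sharp.
\begin{enumerate}[label=(\Alph*),start=3]
\item (Theorem \ref{thm:infinite}) For each of \eqref{eq:H}--\eqref{eq:W} and every $d \geq 2$, there is a bounded, compactly supported leading coefficient with a sequence of non-real eigenvalues tending to infinity. It is smooth outside a line segment, lies in $H^s$ for all $s < (d-1)/4$ and satisfies \eqref{eq:reg} with $O$ in place of $o$. One can take $b$ real and $V=0$ in \eqref{eq:H}, $-iW \geq 0$ in \eqref{eq:D}, and $a \geq 0$ in \eqref{eq:W}.
\end{enumerate}
The coefficient is a sum of resonators, one for each frequency $k$ of a lacunary sequence. Each occupies a tube of fixed length and width $k^{-1/2}$, and consists of a long dissipative barrier between two weak gratings. An eigenvalue appears when the amplification in the barrier makes up for the weakness of the reflections. For one-dimensional Schr\"odinger operators, this balance is expressed by the eigenvalue equation of a dissipative barrier, studied by Stepanenko \cite{Step} and by B\"ogli and \v{S}tampach \cite{BS}. Our limiting equations are a version, with diffraction, of the coupled-wave equations of laser theory \cite{KS}. Tubes of these proportions occur in the counterexamples of \cite{IJ,BC}, and superpositions of resonant oscillations in \cite{CZ}.

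Finally, we treat the time-dependent problem.
\begin{enumerate}[label=(\Alph*),start=4]
\item (Theorem \ref{thm:cauchy}) Under the hypotheses of (A), $-iH$ generates a strongly continuous group on $L^2$. For the drift in (C), neither $iH$ nor $-iH$ generates a strongly continuous semigroup.
\end{enumerate}
Thus, for bounded, compactly supported leading coefficients in $H^s$, each of the positive conclusions holds throughout the class exactly when $s \geq (d-1)/4$. We do not claim that \eqref{eq:reg} is necessary for an individual coefficient; it is not needed for small ones.

\subsection{Notations and Conventions}

We write $\jb{x} = (1+|x|^2)^{1/2}$, $D = -i\nabla$, $B_\rho = \set{|x| < \rho}$ and $\C_+ = \set{\im z > 0}$. The $L^2$ norm is $\norm{\cdot}$, and $L^2_\nu$ is the space with norm $\norm{g}_\nu = \norm{\jb{x}^\nu g}$. The values of positive constants $C$ and $c$ vary between occurrences. For $z \in \C_+$, put
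\[
R_0(z) = (-\Delta - z^2)^{-1}, \qquad \nabla_z u = (zu,\partial_1u,\dots,\partial_du).
\]
Both $\big||\xi| - z\big|$ and $\big||\xi| + z\big|$ are at least $\im z$, and the larger is at least $\max(|\xi|,|z|)$. Hence
\begin{equation}\label{eq:trivial}
\norm{\nabla_zR_0(z)g} \leq \frac{2}{\im z}\norm{g}.
\end{equation}
We also use Agmon's estimate \cite[Appendix A]{Agmon}: for $\nu > 1/2$,
\begin{equation}\label{eq:agmon}
\norm{\nabla_zR_0(z)g}_{-\nu} \leq C\norm{g}_\nu \qquad (z \in \C_+,\ |z| \geq 1).
\end{equation}

\section{Magnitude Bound}\label{sec:mag}

All three problems reduce to the pencil
\[
P(z) = -\Delta - z^2 + Q(z), \qquad Q(z) = A\cdot\nabla_z + V,
\]
on $H^2(\R^d;\C^N)$, where $V$ and the components of $A = (A_0,\dots,A_d)$ are measurable matrix-valued functions. We call $z \in \C_+$ a \textit{characteristic value} if $P(z)$ has a non-trivial kernel.

\begin{assumption}\label{ass:decay}
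$|A(x)| + |V(x)| \leq C_0\jb{x}^{-1-\epsilon}$ for some $C_0,\epsilon > 0$.
\end{assumption}

\begin{assumption}\label{ass:reg}
$A$ satisfies \eqref{eq:reg} for all $\rho,\delta > 0$.
\end{assumption}

\begin{lemma}\label{lem:sobolev}
The functions satisfying Assumption \ref{ass:reg} form a vector space. It contains the continuous functions and $L^\infty \cap H^{(d-1)/4}_{\mathrm{loc}}$.
\end{lemma}

\begin{proof}
Only the last claim needs proof. After multiplying by a cut-off, we may assume that $A \in L^\infty \cap H^{(d-1)/4}$. Let $\varphi \in C_c^\infty$ equal $1$ near the origin, and write $A = \varphi(D/r)A + A'$ with $r = c\delta/|h|$. The first term has Lipschitz constant at most $Cr\norm{A}_{L^\infty}$, so its increment over $h$ is at most $\delta/2$ if $c$ is small. By Plancherel's theorem, $\norm{A'}^2 = o(r^{-(d-1)/2})$. On the set in \eqref{eq:reg}, one of $|A'(x)|$, $|A'(x+h)|$ exceeds $\delta/4$, and Chebyshev's inequality applies.
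\end{proof}

Both assumptions are in force for the rest of this section. Fix $\nu$ with $1 < 2\nu < 1+\epsilon$. The operator
\[
K(z) = Q(z)R_0(z)
\]
is compact on $L^2_\nu$. Substituting $u = R_0(z)g$ shows that $z$ is a characteristic value if and only if $1 + K(z)$ is not invertible. By \eqref{eq:trivial}, there is $\kappa_0 \geq 1$ such that
\begin{equation}\label{eq:neumann}
\norm{K(z)}_{L^2_\nu \to L^2_\nu} \leq 1/2 \qquad (\im z \geq \kappa_0).
\end{equation}
In the next three lemmas,
\begin{equation}\label{eq:setup}
z = k + i\kappa, \quad 0 < \kappa \leq \kappa_0 \leq k, \qquad \norm{g}_\nu = 1, \qquad u = R_0(z)g.
\end{equation}
All estimates, including $o(1)$ as $k \to \infty$, are uniform in $\kappa$ and $g$.

\begin{lemma}\label{lem:conc}
For every measurable $E \subset B_\rho$,
\[
\norm{\nabla_zu}_{L^2(E)} \leq C(\rho)\Big(\big(k^{(d-1)/2}|E|\big)^{1/(d+1)} + k^{-1}\Big).
\]
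\end{lemma}

\begin{proof}
Let $v = \theta u$, where $\theta \in C_c^\infty$ equals $1$ on $B_\rho$. Since $|z^2 - k^2| \leq Ck$, estimate \eqref{eq:agmon} gives $k\norm{v} + \norm{(\Delta + k^2)v} \leq C$. If $v_l$ is the part of $v$ with frequencies in $l \leq |\xi| < l+1$, it follows that
\begin{equation}\label{eq:shells}
\sum_{l \geq 0}(1 + |l-k|)^2k^2\norm{v_l}^2 \leq C.
\end{equation}
In particular, $\norm{\sum_{l > 2k}\nabla_zv_l} \leq C/k$.

Let $p = 2(d+1)/(d-1)$. The Stein--Tomas theorem \cite[Chapter IX]{Stein}, rescaled to the sphere of radius $r$, reads
\[
\Big\lVert\int_{|\xi| = r}e^{ix\cdot\xi}F(\xi)\dd S(\xi)\Big\rVert_{L^p} \leq Cr^{1/p}\norm{F}_{L^2(\mathrm dS)}.
\]
Integrating over $l \leq r < l+1$, we get $\norm{\nabla_zv_l}_{L^p} \leq Ck^{1+1/p}\norm{v_l}$ for $l \leq 2k$. By \eqref{eq:shells} and the Cauchy--Schwarz inequality,
\[
\Big\lVert\sum_{l \leq 2k}\nabla_zv_l\Big\rVert_{L^p} \leq Ck^{1/p}.
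\]
As $1/2 - 1/p = 1/(d+1)$, H\"older's inequality on $E$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:comm}
If $\psi \in C_c^\infty(\R^d)$, then $\norm{[A,\psi(D/k)]\cdot\nabla_zu}_\nu = o(1)$.
\end{lemma}

\begin{proof}
Let $\check\psi$ be the convolution kernel of $\psi(D)$. By Minkowski's inequality, the norm is at most
\[
C\int|\check\psi(y)|\jb{y}^\nu I_k(y)\dd y, \qquad I_k(y) = \norm{(A(\cdot + y/k) - A)\cdot\nabla_zu}_\nu.
\]
We have $|A(x+y/k) - A(x)| \leq C\jb{y}^{1+\epsilon}\jb{x}^{-1-\epsilon}$, so $I_k(y) \leq C\jb{y}^{1+\epsilon}$ by \eqref{eq:agmon}. It therefore suffices to show that $I_k(y) = o(1)$ uniformly for $y$ in a bounded set. For such $y$,
\[
I_k(y) \leq C\rho^{2\nu - 1 - \epsilon} + C(\rho)\big(\delta + \norm{\nabla_zu}_{L^2(E)}\big),
\]
where $E$ is the set in \eqref{eq:reg} with $h = y/k$. The last norm is $o(1)$ by Assumption \ref{ass:reg} and Lemma \ref{lem:conc}. Let $k \to \infty$, then $\delta \to 0$, then $\rho \to \infty$.
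\end{proof}

For waves travelling in one direction, a suitable weight makes the constant in \eqref{eq:agmon} small. Given $M \geq 1$, put
\[
\Phi(t) = \exp\Big(-M\int_{-\infty}^t\jb{\tau}^{-2\nu}\dd\tau\Big), \qquad w = (-\Phi')^{1/2}.
\]
Then $\Phi/w = M^{-1}\jb{t}^{2\nu}w$. With constants depending on $M$, the weight $w$ is comparable to $\jb{t}^{-\nu}$ and $|w'| \leq C(M)w$.

\begin{lemma}\label{lem:direction}
Let $e$ be a unit vector, $t = x\cdot e$ and $w = w(t)$. Let $\psi \in C_c^\infty$ be supported in $\set{\xi\cdot e > 0}$, and let $v = \psi(D/k)u$. For $k \geq k_0(M)$,
\[
\norm{w\nabla_zv} \leq \frac{C}{M}\norm{\jb{t}^{2\nu}w\,\psi(D/k)g},
\]
with $C$ independent of $M$.
\end{lemma}

\begin{proof}
Pair the equation $(-\Delta - z^2)v = \psi(D/k)g$ with $\Phi v$ and take imaginary parts. Since $\im z^2 > 0$, we obtain
\begin{equation}\label{eq:flux}
\re\jb{w\,(e\cdot D)v,wv} \leq \norm{(\Phi/w)\psi(D/k)g}\,\norm{wv}.
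\end{equation}
From $|w(t+s) - w(t)| \leq C(M)|s|\jb{s}^\nu w(t)$ and Young's inequality,
\begin{equation}\label{eq:wcomm}
\norm{[w,\varphi(D/k)]v} \leq C(M,\varphi)k^{-1}\norm{wv} \qquad (\varphi \in C_c^\infty).
\end{equation}
Choose $c > 0$ and a non-negative $\varphi \in C_c^\infty$ such that $\xi\cdot e = c + \varphi(\xi)$ on $\supp\psi$. Then $(e\cdot D)v = k(c + \varphi(D/k))v$, and \eqref{eq:wcomm} bounds the left hand side of \eqref{eq:flux} from below by $(ck - C(M))\norm{wv}^2$. Applying \eqref{eq:wcomm} with $\varphi = \xi_j$ on $\supp\psi$ gives $\norm{w\nabla_zv} \leq (Ck + C(M))\norm{wv}$. For large $k$, these inequalities yield the claim.
\end{proof}

\begin{theorem}\label{thm:mag}
\begin{enumerate}[label=\rm(\alph*),wide,labelindent=0pt]
\item Under Assumptions \ref{ass:decay} and \ref{ass:reg}, there are $X \geq 1$ and $C > 0$ such that $1 + K(z)$ is invertible and
\begin{equation}\label{eq:inverse}
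\norm{(1 + K(z))^{-1}}_{L^2_\nu \to L^2_\nu} \leq C \qquad (z \in \C_+,\ |z| \geq X).
\end{equation}
These constants depend on $V$ only through $C_0$ and $\epsilon$.
\item If the coefficients of one of the problems \eqref{eq:H}--\eqref{eq:W} are bounded by $C\jb{x}^{-1-\epsilon}$ and the leading coefficient satisfies \eqref{eq:reg}, then its eigenvalues form a bounded set.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Complex conjugation replaces $z$ by $-\bar z$ and $(A_0,A_j,V)$ by $(-\bar A_0,\bar A_j,\bar V)$. Together with \eqref{eq:neumann}, this reduces us to the situation \eqref{eq:setup} with $k$ large. Since $K(z)$ is compact, it is enough to bound $\norm{f}_\nu$ from below, where $f = g + K(z)g$.

Choose a smooth partition of unity $1 = \psi_0 + \dots + \psi_{2d}$ in which $\psi_0$ vanishes near the unit sphere and each other $\psi_j$ has compact support in a half-space $\set{\pm\xi_l > 0}$. Put $\Psi_j = \psi_j(D/k)$ and $u_j = \Psi_ju$. By Plancherel's theorem, $\norm{\nabla_zu_0} \leq C/k$. For $j \geq 1$,
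\[
\Psi_jg = -A\cdot\nabla_zu_j + r_j, \qquad r_j = \Psi_jf + [A,\Psi_j]\cdot\nabla_zu - \Psi_jVu.
\]
The operators $\Psi_j$ are uniformly bounded on $L^2_\nu$, and $\norm{Vu}_\nu \leq C/k$ by \eqref{eq:agmon}. Lemma \ref{lem:comm} thus gives $\norm{r_j}_\nu \leq C\norm{f}_\nu + o(1)$. Since $\jb{t}^{2\nu}|A| \leq C_0$, Lemma \ref{lem:direction} yields
\[
\norm{w\nabla_zu_j} \leq \frac{CC_0}{M}\norm{w\nabla_zu_j} + C(M)\norm{r_j}_\nu.
\]
The left hand side is finite because $u \in H^2$. Fix $M$ so large that the first term on the right can be absorbed. As $w \geq c\jb{x}^{-\nu}$, summing over $j$ gives $\norm{\nabla_zu}_{-\nu} \leq C\norm{f}_\nu + o(1)$. Therefore
\[
1 = \norm{g}_\nu \leq \norm{f}_\nu + C\norm{\nabla_zu}_{-\nu} \leq C\norm{f}_\nu + o(1),
\]
which proves \eqref{eq:inverse}.

(b) An eigenvalue of $H$ is the square of a characteristic value for $A = (0,b)$. For \eqref{eq:W}, take $A = (\pm ia,0)$ according to the sign of $\im z$.

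For $\cD$, let $\lambda$ lie outside the spectrum of $\cD_0$, and write $\lambda^2 - m^2 = z^2$ with $z \in \C_+$. The operator $\cD_0 + \lambda$ maps $H^2$ bijectively onto $H^1$, and
\begin{equation}\label{eq:square}
(\cD - \lambda)(\cD_0 + \lambda) = -\Delta - z^2 + W(\cD_0 + \lambda).
\end{equation}
For one choice of sign, $\lambda = \pm z + r$ with $|r| \leq m$. So \eqref{eq:square} is a pencil with $A = (\pm W,-iW\alpha)$ and $V = W(m\alpha_0 + r)$. Part (a) applies uniformly in $r$.
\end{proof}

\section{Number of Eigenvalues}

In this section all coefficients have compact support.

\subsection{Regular Coefficients}

\begin{theorem}\label{thm:finite}
Suppose that the coefficients of one of the problems \eqref{eq:H}--\eqref{eq:W} are bounded and compactly supported, and that the leading coefficient satisfies \eqref{eq:reg}. Then there are only finitely many eigenvalues.
\end{theorem}

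\begin{proof}
By the analytic Fredholm theorem, the eigenvalues are isolated and can accumulate only at the spectrum of the unperturbed problem or at infinity. Theorem \ref{thm:mag} excludes infinity. Infinitely many eigenvalues would therefore give points $z_j \in \C_+$, converging to some $k_* \in \R$, at which $1 + K(z)$ is not invertible. Here $K(z) = Q(z)R_0(z)$ may be regarded as an operator on $L^2(B_\rho)$, for a ball containing the supports, and the coefficients of $Q(z)$ are analytic near $k_*$. For $\cD$ we use \eqref{eq:square}, with $\lambda$ one of the two solutions of $\lambda^2 = z^2 + m^2$ that are analytic near $k_*$. Since the eigenvalues are isolated, $1 + K(z)$ is invertible at some points of $\C_+$ arbitrarily close to $k_*$.

The expression of the free resolvent kernel through a Hankel function gives
\[
R_0(z) = F_1(z) + z^{d-2}(\log z)F_2(z) : L^2(B_\rho) \to H^2(B_\rho),
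\]
where $F_1,F_2$ are entire, $F_2 = 0$ for odd $d$, and $F_2(0)$ has rank at most one. If $k_* \neq 0$, then $K$ continues analytically to a neighbourhood of $k_*$, and the analytic Fredholm theorem gives a contradiction.

Let $k_* = 0$. Approximating a compact operator by one of finite rank, we can write
\[
K(z) = S(z,z\log z) + F + (\log z)F'
\]
near $0$. Here $F,F'$ have finite rank, and $S$ is analytic near $(0,0) \in \C^2$ with $\norm{S} \leq 1/2$. Thus $1 + K(z)$ is invertible exactly when
\[
h(z) = \det\big(1 + (F + (\log z)F')(1 + S(z,z\log z))^{-1}\big) \neq 0.
\]
The function $h$ is a polynomial in $\log z$, of some degree $r$, whose coefficients are analytic in $(z,z\log z)$. Hence $h(z) = \sum_{l \geq 0}z^lp_l(\log z)$ with polynomials $p_l$, not all zero. If $p_l$ is the first non-zero one, then
\[
z^{-l}h(z) = p_l(\log z) + O\big(|z|\,|\log z|^{l+1+r}\big).
\]
The right hand side does not vanish for small $z \in \C_+$, contradicting $h(z_j) = 0$.
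\end{proof}

\subsection{Preliminaries for the Counterexamples}

We treat the three problems together. Let $\sigma = \pm1$, and for $z \in \Omega = \set{\re z > m,\ \im z > 0}$ put
\begin{equation}\label{eq:Pa}
P_a(z) = -\Delta - z^2 + a\Lambda(z), \qquad
\Lambda(z) = \begin{cases}\partial_1 & \text{if } \sigma = -1,\\ i(m + \lambda(z)) & \text{if } \sigma = 1,\end{cases}
\end{equation}
where $a$ is a real function and $\lambda(z) = z(1 + m^2/z^2)^{1/2}$. In the second case, $\Lambda(z) = iz + O(1)$.

Call a bounded sequence of operators \textit{stable} if its terms are eventually invertible with uniformly bounded inverses. The underlying Hilbert space may vary along the sequence. Stability is unaffected by adding terms that tend to zero in norm, and by taking the direct sum with a stable sequence. If $X_j$ and $Y_j$ are uniformly bounded, then $1 - X_jY_j$ is stable if and only if $1 - Y_jX_j$ is, because $(1 - XY)^{-1} = 1 + X(1 - YX)^{-1}Y$.

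\begin{lemma}\label{lem:hurwitz}
Let $T$ and $T_j$ be analytic operator functions on a disc centred at $\zeta_0$, and let $\zeta_0$ be the only point at which $T$ is not invertible. Suppose that, along every subsequence and whenever $\zeta_j \to \zeta$ in the disc, $T_j(\zeta_j)$ is stable if and only if $T(\zeta)$ is invertible. Then there are $\zeta_j \to \zeta_0$ such that $T_j(\zeta_j)$ is not invertible for large $j$. The hypothesis on $T_j$ holds if $T_j \to T$ locally uniformly in norm.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, $T_j$ is invertible throughout a smaller closed disc about $\zeta_0$. By the hypothesis and compactness, the inverses are uniformly bounded on its boundary. The maximum principle makes $T_j(\zeta_0)$ stable, which is a contradiction.
\end{proof}

From now on, $n = d-1$. Points of $\R^d$ are written $(t,y) \in \R\times\R^n$, with dual variables $(\tau,\eta)$. For $\zeta \in \C_+$, put
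\[
U_\zeta(s) = e^{is(\zeta + \Delta_y/2)}, \qquad (G_\pm(\zeta)f)(t) = \int_0^\infty U_\zeta(s)f(t \mp s)\dd s.
\]
Thus $G_\pm(\zeta)$ is the Fourier multiplier with symbol $i/(\zeta - |\eta|^2/2 \mp \tau)$. This symbol has positive real part, so its principal square root defines a bounded multiplier $S_\pm(\zeta)$, analytic in $\zeta$, with $S_\pm^2 = G_\pm$.

Let $e_k$ be multiplication by $e^{ikt}$. Let $N_k(\zeta)$ be the operator $\Lambda(k+\zeta)R_0(k+\zeta)$ written in the variables $t = x_1$, $y = \sqrt k\,(x_2,\dots,x_d)$.

\begin{lemma}\label{lem:paraxial}
Let $\chi$ be the indicator function of a bounded box.
\begin{enumerate}[label=\rm(\alph*),wide,labelindent=0pt]
\item The operators $\chi S_\pm(\zeta)$ and $S_\pm(\zeta)\chi$ are compact.
\item As $k \to \infty$, locally uniformly for $\zeta \in \C_+$,
\[
\Big\lVert\chi\Big(N_k(\zeta) + \tfrac12e_kG_+(\zeta)e_{-k} + \tfrac\sigma2e_{-k}G_-(\zeta)e_k\Big)\chi\Big\rVert \to 0.
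\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a symbol $p$ satisfies, for each $j$,
\begin{equation}\label{eq:symbol}
|p(\tau,\eta)| \leq \frac{C}{1 + |\eta_j^2 - E_j|},
\end{equation}
with $E_j$ real and independent of $\eta_j$. Let $p_J$ be its restriction to $\max_j|\eta_j| > J$. We claim that
\begin{equation}\label{eq:tail}
\norm{\chi p_J(D)\chi} \leq CJ^{-1/2}.
\end{equation}
Split $p_J$ into $n$ pieces, the $j$th supported in $|\eta_j| > J$. After a Fourier transform in all variables except $y_j$, the $j$th piece acts by convolution in $y_j$. Its kernel is bounded by
\[
C\int_{J^2}^\infty\frac{\mathrm ds}{\sqrt s\,(1 + |s - E_j|)} \leq CJ^{-1/2},
\]
by H\"older's inequality with exponents $4$ and $4/3$. Since $\chi$ confines $y_j$ to a bounded interval, \eqref{eq:tail} follows.

(a) The symbol of $|G_\pm|$ satisfies \eqref{eq:symbol} and is square integrable on $\set{\max_j|\eta_j| \leq J}$. So $\chi|G_\pm|\chi$ is a norm limit of Hilbert--Schmidt operators. It equals both $(\chi S_\pm)(\chi S_\pm)^*$ and $(S_\pm\chi)^*(S_\pm\chi)$.

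(b) Let $z = k + \zeta$. The symbol of $N_k$ is $\Lambda/(\tau^2 + k|\eta|^2 - z^2)$, where $\Lambda = i\tau$ or $\Lambda = iz + O(1)$. It is $O(1/k)$ for $|\tau| > 2k$. For $|\tau| \leq 2k$ it satisfies \eqref{eq:symbol} uniformly, because $\im z^2 \geq ck$. By \eqref{eq:tail}, we may therefore restrict all three multipliers to a bounded set of $\eta$. For such $\eta$, the operator $N_k$ is convolution in $t$ with
\[
\Lambda\frac{ie^{i\mu|t|}}{2\mu}, \qquad \mu = (z^2 - k|\eta|^2)^{1/2} = k + \zeta - \frac{|\eta|^2}{2} + O(k^{-1}).
\]
For bounded $t$, this kernel equals $-\frac12e^{i(k + \zeta - |\eta|^2/2)|t|}$ if $t > 0$ and $\sigma$ times that expression if $t < 0$, up to $O(1/k)$. This proves (b).
\end{proof}

For bounded, compactly supported $\beta_0,\beta_1$, define
\[
\cK(\zeta) = \frac12\begin{pmatrix}S_+\beta_0S_+ & S_+\beta_1S_-\\ \sigma S_-\beta_1S_+ & \sigma S_-\beta_0S_-\end{pmatrix} \quad\text{on}\quad L^2(\R^d)^2.
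\]
This is an analytic family of compact operators with norm $O(1/\im\zeta)$, so $1 - \cK$ is invertible outside a discrete subset of $\C_+$. Weak operator convergence between two compact factors becomes norm convergence. Hence, if $\beta_0,\beta_1$ converge weak-$*$ in $L^\infty$ with supports in a fixed box, then $\cK$ converges in norm, locally uniformly in $\zeta$. Finally, $1 - \cK(\zeta)$ has a kernel if the system
\begin{equation}\label{eq:coupled}
v_+ = \tfrac12G_+(\zeta)(\beta_0v_+ + \beta_1v_-), \qquad v_- = \tfrac\sigma2G_-(\zeta)(\beta_1v_+ + \beta_0v_-)
\end{equation}
has a non-zero solution in $L^2(\R^d)^2$.

\subsection{A Dissipative Barrier between Two Mirrors}

We first construct a transverse profile which amplifies both $v_+$ and $v_-$. For real $q \in C_c^\infty(\R^n)$, the operators
\[
T_+ = \tfrac12(i\Delta + q), \qquad T_- = \tfrac12(i\Delta + \sigma q)
\]
generate groups on $L^2(\R^n)$. Put $Z_\pm = e^{T_\pm}$.

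\begin{lemma}\label{lem:barrier}
There is a real $q \in C_c^\infty(\R^n)$, non-negative if $\sigma = 1$, with the following properties.
\begin{enumerate}[label=\rm(\alph*),wide,labelindent=0pt]
\item The spectral radii $r_\pm$ of $Z_\pm$ exceed $1$.
\item Along a sequence of integers $L \to \infty$, the operators $Z_\pm^L/\norm{Z_\pm^L}$ converge in norm to operators $F_\pm$ of finite rank. The integral kernels of $F_\pm$ are continuous, and non-zero on a dense open subset of $\R^{2n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $q_0 \in C_c^\infty$ with values in $[-1,1]$ such that $\set{q_0 = 1}$ is the closure of a ball $B$. If $\sigma = 1$, take $q_0 \geq 0$. If $\sigma = -1$, let $\set{q_0 = -1}$ also be the closure of a ball.

Put $p = 1 - q_0$ and $\mathcal R_\gamma = (-\Delta + 1 - i\gamma p)^{-1}$. Let $\mathcal R$ be the inverse of $-\Delta + 1$ on $B$ with Dirichlet conditions, extended by zero. We claim that $\mathcal R_\gamma \to \mathcal R$ in norm as $\gamma \to \infty$. Suppose that $f_\gamma \rightharpoonup f$ along a sequence, and let $u_\gamma = \mathcal R_\gamma f_\gamma$. Taking real and imaginary parts of $\jb{f_\gamma,u_\gamma}$ gives
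\[
\norm{u_\gamma}_{H^1}^2 + \gamma\int p|u_\gamma|^2 \leq C.
\]
Since $p = 1$ outside a compact set, a subsequence of $u_\gamma$ converges strongly in $L^2$ and weakly in $H^1$. Its limit vanishes outside $B$ and so lies in $H_0^1(B)$. Testing the equation in $B$ identifies the limit as $\mathcal Rf$. Also $\mathcal Rf_\gamma \to \mathcal Rf$, as $\mathcal R$ is compact. This proves the claim.

The Riesz projections for a small circle about the largest eigenvalue of $\mathcal R$ therefore converge in norm. It follows that $-\Delta + i\gamma q_0$ has an eigenvalue $i\gamma + O(1)$. The same argument applies to $\sigma q_0$. Take $q = \gamma q_0$ with $\gamma$ large. Since $T_+ = -\frac i2(-\Delta + iq)$ and $T_- = -\frac i2(-\Delta + i\sigma q)$, both generators have an eigenvalue with positive real part.

(b) We omit the subscript $\pm$. The map $f \mapsto qe^{is\Delta/2}f$ is compact from $L^2(\R^n)$ to $L^2((0,1)\times\R^n)$. Indeed, it is Hilbert--Schmidt on frequencies $|\eta| \leq J$, and has norm $O(J^{-1/2})$ on the remaining frequencies by the local smoothing estimate \cite{CS}. By Duhamel's formula, $Z$ is a compact perturbation of the unitary operator $e^{i\Delta/2}$. Its spectrum outside the closed unit disc thus consists of isolated eigenvalues of finite algebraic multiplicity.

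Let $\Pi$ be the Riesz projection for the eigenvalues of modulus $r$. Then $\norm{Z^L(1 - \Pi)} = o(r^L)$, while $\norm{Z^L} \geq r^L$. As $\Pi$ has finite rank, $Z^L/\norm{Z^L}$ converges along a subsequence to an operator $F = \Pi F\Pi$ of norm one. We use a common subsequence for both signs. The kernel of $F$ is symmetric, because $T$ equals its transpose.

The range $\mathcal V$ of $\Pi$ is finite-dimensional and invariant under the group. It is therefore invariant under $T$ and consists of smooth functions. The elements of $\mathcal V$ that vanish on a given non-empty open set form a $T$-invariant subspace. This subspace is trivial, since otherwise it would contain an eigenfunction, contrary to unique continuation. Suppose now that $F(y,y')$ vanishes on a product $O\times O'$ of non-empty open sets. Then $F(\cdot,y') \equiv 0$ for $y' \in O'$. By symmetry, $F(y,\cdot) \in \mathcal V$ for each $y$, so $F = 0$. This contradiction proves (b).
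\end{proof}

\begin{proposition}\label{prop:cavity}
There are real $\beta_0,\beta_1 \in C_c^\infty(\R^d)$, with $\beta_0 \geq 2|\beta_1|$ if $\sigma = 1$, and a point $\zeta_0 \in \C_+$ such that $1 - \cK(\zeta_0)$ is not invertible.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:barrier}, there is a point at which $F_-(y,y')F_+(y',y) \neq 0$. Choosing non-negative bump functions $\vartheta_1,\vartheta_2 \in C_c^\infty(\R^n)$ near $y$ and $y'$ respectively, we obtain
\begin{equation}\label{eq:trace}
\tr(\vartheta_1F_-\vartheta_2F_+) \neq 0.
\end{equation}
For parameters $\delta,\epsilon,L > 0$, to be fixed in this order, let
\[
(\beta_0,\beta_1)(t,y) = \begin{cases}
(2\epsilon\vartheta_1(y),\epsilon\vartheta_1(y)) & \text{if } -\delta < t < 0,\\
(q(y),0) & \text{if } 0 < t < L,\\
(2\epsilon\vartheta_2(y),\epsilon\vartheta_2(y)) & \text{if } L < t < L + \delta,
\end{cases}
\]
and let both functions vanish elsewhere.

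\textit{The mirrors.} On $[-\delta,0]$, with the incoming wave $v_-(0) = f$ prescribed, system \eqref{eq:coupled} reads
\begin{align*}
v_+(t) &= \frac12\int_{-\delta}^tU_\zeta(t-s)(\beta_0v_+ + \beta_1v_-)(s)\dd s,\\
v_-(t) &= U_\zeta(-t)f + \frac\sigma2\int_t^0U_\zeta(s-t)(\beta_1v_+ + \beta_0v_-)(s)\dd s.
\end{align*}
The operators $U_\zeta(s)$, $s \geq 0$, are contractions. For small $\epsilon$, a Neumann series therefore solves these equations in $C([-\delta,0];L^2(\R^n)^2)$, analytically in $\zeta \in \C_+$. Write $v_+(0) = \Gamma_1(\zeta)f$. In the same way, the equations on $[L,L+\delta]$ give $v_-(L) = \Gamma_2(\zeta)v_+(L)$. These operators do not depend on $L$, and
\[
\Gamma_j(\zeta) = \sigma^{j-1}\frac\epsilon2\int_0^\delta U_\zeta(s)\vartheta_jU_\zeta(s)\dd s + O(\epsilon^2) \qquad (j = 1,2).
\]
Put
\[
\zeta_* = \tfrac i2\log(r_+r_-) \in \C_+, \qquad \Theta = \Gamma_1(\zeta_*)F_-\Gamma_2(\zeta_*)F_+.
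\]
Since $U_{\zeta_*}$ is strongly continuous and $F_\pm$ have finite rank,
\[
\lim_{\delta \to 0}\lim_{\epsilon \to 0}\frac{4\sigma}{\epsilon^2\delta^2}\tr\Theta = \tr(\vartheta_1F_-\vartheta_2F_+).
\]
By \eqref{eq:trace}, we can fix $\delta$ and $\epsilon$ so that $\Theta$ has a non-zero eigenvalue.

\textit{The round trip.} On $[0,L]$, system \eqref{eq:coupled} is equivalent to
\[
v_+(t) = e^{t(i\zeta + T_+)}v_+(0), \qquad v_-(t) = e^{(L-t)(i\zeta + T_-)}v_-(L).
\]
The solutions on the three intervals fit together precisely when $v_+(0)$ is a fixed vector of
\[
\mathcal M_L(\zeta) = e^{2i\zeta L}\,\Gamma_1(\zeta)Z_-^L\,\Gamma_2(\zeta)Z_+^L.
\]
Given a non-zero fixed vector, extend $v_+$ by zero to $t < -\delta$ and by $U_\zeta(t - L - \delta)v_+(L+\delta)$ to $t > L + \delta$, and extend $v_-$ in the same way with the directions reversed. As $\im\zeta > 0$, this is a non-zero $L^2$ solution of \eqref{eq:coupled}.

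Let $c_L = \norm{Z_+^L}\norm{Z_-^L}$ and $\zeta_L(\omega) = (i\log c_L + \omega)/(2L)$. The spectral radius formula gives $\zeta_L(\omega) \to \zeta_*$. Along the sequence of Lemma \ref{lem:barrier}, therefore,
\[
1 - \mathcal M_L(\zeta_L(\omega)) \to 1 - e^{i\omega}\Theta
\]
in norm, locally uniformly for $\omega \in \C$. The limit fails to be invertible on a non-empty discrete set. By Lemma \ref{lem:hurwitz}, there is a bounded sequence $\omega_L$ at which the left hand side is not invertible for large $L$. It is then Fredholm of index zero, being close to $1 - e^{i\omega_L}\Theta$, and so has a kernel. Fix such an $L$, with $\zeta_L(\omega_L) \in \C_+$. Then $1 - \cK$ is not invertible at this point.

\textit{Smoothing.} Convolve $\beta_0$ and $\beta_1$ in $t$ with a narrow, non-negative mollifier. This preserves reality and, if $\sigma = 1$, the inequality $\beta_0 \geq 2|\beta_1|$. By the weak-$*$ continuity of $\cK$ and Lemma \ref{lem:hurwitz}, a point of non-invertibility persists in $\C_+$.
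\end{proof}

\subsection{Rough Coefficients}

Fix $\beta_0,\beta_1,\zeta_0$ as in Proposition \ref{prop:cavity}. For $h \in \R$, define
\begin{gather*}
a_{k,h}(x) = \beta_0(x_1,y) + 2\beta_1(x_1,y)\cos(2kx_1),\\
y = \sqrt k\,(x_2 - h,x_3,\dots,x_d).
\end{gather*}
This function is non-negative if $\sigma = 1$. For $k \geq 1$,
\begin{equation}\label{eq:size}
\norm{\nabla^la_{k,h}}_{L^\infty} \leq C(l)k^l \quad (l \geq 0), \qquad |\supp a_{k,h}| \leq Ck^{-(d-1)/2}.
\end{equation}

\begin{proposition}\label{prop:insert}
Let $a \in C_c^\infty(\R^d)$ vanish near the hyperplane $\set{x_2 = h}$. For large $k$, the pencil $P_{a + a_{k,h}}$ has a characteristic value $z_k = k + \zeta_0 + o(1)$.
\end{proposition}

\begin{proof}
Let $\chi$ be the indicator function of a box in $(t,y)$ containing the supports of $\beta_0,\beta_1$, and let $\mathcal T_k$ be the corresponding tube in $x$. For large $k$, the $x_2$-projections of $\mathcal T_k$ and $\supp a$ are separated by a fixed $\delta_0 > 0$. Let $z = k + \zeta$, with $\zeta$ in a compact subset of $\C_+$. Then $z$ is a characteristic value if and only if
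\begin{equation}\label{eq:block}
1 + (a + a_{k,h})\Lambda(z)R_0(z) \quad\text{on}\quad L^2(\supp a)\oplus L^2(\mathcal T_k)
\end{equation}
is not invertible. These operators are uniformly bounded by \eqref{eq:trivial}. We examine their blocks along an arbitrary sequence $k \to \infty$, $\zeta_k \to \zeta$.

The first diagonal block is a compact perturbation of the identity. Theorem \ref{thm:mag}(a) bounds it from below uniformly, since $a$ is smooth. It is therefore stable.

The off-diagonal blocks tend to zero. To see this, take the Fourier transform in all variables except $x_2$, with dual variable $\xi$. Then $\Lambda R_0$ is convolution in $x_2$ with a kernel bounded by
\[
C\Big(1 + \frac{k}{|\mu|}\Big)e^{-|x_2|\im\mu}, \qquad \mu = (z^2 - |\xi|^2)^{1/2} \in \C_+.
\]
From $\re\mu\,\im\mu = \re z\,\im z \geq ck$ we get $\im\mu \geq ck/|\mu|$. The kernel is thus bounded for $|x_2| \geq \delta_0$, uniformly in $k$ and $\xi$. One of the two $x_2$-projections is bounded and the other has length $O(k^{-1/2})$. Both blocks consequently have norm $O(k^{-1/4})$.

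In the variables $(t,y)$, the function $a_{k,h}$ becomes $\tilde a_k = \beta_0 + \beta_1(e_{2k} + e_{-2k})$. By Lemma \ref{lem:paraxial}(b), the second diagonal block is $1 - X_kY_k + o(1)$, where
\begin{align*}
X_k(f_+,f_-) &= \tfrac12\tilde a_k(e_kS_+f_+ + e_{-k}S_-f_-),\\
Y_kg &= (S_+e_{-k}\chi g,\ \sigma S_-e_k\chi g).
\end{align*}
In the opposite order,
\[
Y_kX_k = \frac12\begin{pmatrix}S_+\tilde a_kS_+ & S_+e_{-2k}\tilde a_kS_-\\ \sigma S_-e_{2k}\tilde a_kS_+ & \sigma S_-\tilde a_kS_-\end{pmatrix}.
\]
By the Riemann--Lebesgue lemma, $\tilde a_k \to \beta_0$ and $e_{\pm2k}\tilde a_k \to \beta_1$ weak-$*$. Lemma \ref{lem:paraxial}(a) then gives $Y_kX_k \to \cK(\zeta)$ in norm.

Altogether, \eqref{eq:block} is stable if and only if $1 - \cK(\zeta)$ is invertible. Now apply Lemma \ref{lem:hurwitz} at $\zeta_0$.
\end{proof}

Let $a_* = \norm{\beta_0}_{L^\infty} + 2\norm{\beta_1}_{L^\infty}$, and choose $\rho$ so that $\supp a_{k,h} \subset B_\rho$ for $k \geq 1$ and $|h| \leq 1$. Let $\cX$ be the set of real measurable $a$ that vanish outside $B_\rho$, satisfy $|a| \leq a_*$, and are non-negative if $\sigma = 1$. It is complete in the $L^1$ metric. Put $c_0 = \frac12\im\zeta_0$.

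\begin{theorem}\label{thm:infinite}
Let $d \geq 2$, $m \geq 0$ and $\sigma = \pm1$.
\begin{enumerate}[label=\rm(\alph*),wide,labelindent=0pt]
\item For all $a$ in a dense $G_\delta$ subset of $\cX$, the pencil $P_a$ has characteristic values $z_j$ with $\re z_j \to \infty$ and $\im z_j > c_0$.
\item This subset contains a function which is smooth outside a line segment, belongs to $H^s$ for every $s < (d-1)/4$, and satisfies \eqref{eq:reg} with $O$ in place of $o$.
\item Let $a$ belong to this subset. If $\sigma = -1$, then $-\Delta + a\partial_1$ has the eigenvalues $z_j^2$ and $\bar z_j^{\,2}$. If $\sigma = 1$, then $\cD_0 + \frac i2a(1 + \alpha_0)$ has the eigenvalues $\lambda(z_j) = z_j + o(1)$. If $\sigma = 1$ and $m = 0$, then the $z_j$ are eigenvalues of \eqref{eq:W}.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\cG_l$ be the set of $a \in \cX$ for which $P_a$ has a characteristic value $z \in \Omega$ with $\re z > l$ and $\im z > c_0$.

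The compression of $\Lambda(z)R_0(z)$ to $L^2(B_\rho)$ is compact, analytic in $\Omega$, and small for large $\im z$. Characteristic values are therefore isolated. If $a_j \to a$ in $\cX$, then the multiplication operators converge strongly, so $a_j\Lambda R_0 \to a\Lambda R_0$ in norm on $L^2(B_\rho)$, locally uniformly in $z$. Lemma \ref{lem:hurwitz} shows that $\cG_l$ is open.

The smooth $a \in \cX$ that vanish near $\set{x_2 = 0}$ are dense in $\cX$. For such $a$ and large $k$, Proposition \ref{prop:insert} gives $a + a_{k,0} \in \cG_l$, while $\norm{a_{k,0}}_{L^1} \to 0$ by \eqref{eq:size}. So $\cG_l$ is dense, and Baire's theorem applies to $\bigcap_l\cG_l$.

(b) We take $a = \sum_{j \geq 1}a^{(j)}$ with $a^{(j)} = a_{k_j,2^{-j}}$. Using Proposition \ref{prop:insert}, choose inductively $k_j \geq 2k_{j-1}$ and $\epsilon_j > 0$ such that:
\begin{enumerate}[label=(\roman*)]
\item $a^{(j)}$ is supported in the slab $|x_2 - 2^{-j}| \leq 2^{-j-2}$;
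\item $\norm{a^{(j)}}_{L^1} \leq 2^{-j}\epsilon_l$ for all $l < j$;
\item $\cG_j$ contains the closed ball in $\cX$ of radius $\epsilon_j$ about $a^{(1)} + \dots + a^{(j)}$.
\end{enumerate}
The slabs are disjoint, so the proposition applies at each step and $a \in \cX$. By (ii) and (iii), $a$ lies in every $\cG_l$. The supports of the $a^{(j)}$ accumulate only on a segment of the $x_1$-axis, and $a$ is smooth elsewhere.

By \eqref{eq:size} and interpolation, $\norm{a^{(j)}}_{H^s} \leq Ck_j^{s - (d-1)/4}$ for $s \geq 0$. This is summable if $s < (d-1)/4$. Finally, let $\delta > 0$ and $h \in \R^d\setminus\set{0}$. If $c$ is small, the sum of the terms with $k_j \leq c\delta/|h|$ has Lipschitz constant at most $\delta/|h|$. The other terms are supported on a set of measure at most $C(|h|/\delta)^{(d-1)/2}$. Hence the set in \eqref{eq:reg} has measure $O(|h|^{(d-1)/2})$.

(c) The statements about the drift and about \eqref{eq:W} follow from \eqref{eq:Pa} and the reality of $a$. For the Dirac operator, let $P_a(z_j)v = 0$ with $v \neq 0$, and put $\lambda = \lambda(z_j)$. Choose a unit spinor $e$ with $\alpha_0e = e$, and let $u = (\cD_0 + \lambda)(ve) \in H^1$. Since $(1 + \alpha_0)\alpha_le = 0$ for $l \geq 1$,
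\[
\tfrac12(1 + \alpha_0)u = (m + \lambda)ve \neq 0.
\]
By \eqref{eq:square},
\[
\big(\cD_0 + \tfrac i2a(1 + \alpha_0) - \lambda\big)u = (P_a(z_j)v)\,e = 0. \qedhere
\]
\end{proof}

\begin{remark}
For any bounded drift, \eqref{eq:trivial} gives $\im z \leq 2\norm{b}_{L^\infty}$ whenever $z^2$ is an eigenvalue of $-\Delta + b\cdot\nabla$. The eigenvalues $\lambda_j = z_j^2$ of Theorem \ref{thm:infinite} satisfy $\im\lambda_j \geq c|\lambda_j|^{1/2}$, so their imaginary parts grow at the fastest possible order.
\end{remark}

\section{Cauchy Problem}

We deduce well-posedness from \eqref{eq:inverse} by a variant of Kato's method of smooth perturbations \cite{Kato}. Weights in the spectral parameter take the place of half derivatives, so the drift never has to be differentiated.

\begin{lemma}\label{lem:smoothing}
Let $\nu > 1/2$, $f \in L^2$ and $u_\lambda = (-\Delta - \lambda)^{-1}f$. Uniformly for real $\omega$ with $|\omega| \geq 1$,
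\[
\int_\R\Big(\jb{\tau}^{1/2}\norm{u_{\tau + i\omega}}_{-\nu}^2 + \jb{\tau}^{-1/2}\norm{\nabla u_{\tau + i\omega}}_{-\nu}^2\Big)\dd\tau \leq C\norm{f}^2.
\]
\end{lemma}

\begin{proof}
If $\hat f$ is supported in $|\xi| \leq 1$, both norms are at most $C\jb{\tau}^{-1}\norm{f}$. We may thus assume that $\hat f$ is supported in $|\xi| \geq 1$. Then
\[
u_\lambda = \int_1^\infty\frac{F(E)}{E - \lambda}\dd E, \qquad F(E)(x) = \frac{(2\pi)^{-d/2}}{2\sqrt E}\int_{|\xi| = \sqrt E}e^{ix\cdot\xi}\hat f(\xi)\dd S(\xi).
\]
The trace map from $H^\nu(\R^d)$ to $L^2$ of a sphere of radius at least $1$ is bounded uniformly in the radius. By duality,
\[
\int_1^\infty\Big(E^{1/2}\norm{F(E)}_{-\nu}^2 + E^{-1/2}\norm{\nabla F(E)}_{-\nu}^2\Big)\dd E \leq C\norm{f}^2.
\]
The weights $\jb{\tau}^{\pm1/2}$ belong to the Muckenhoupt class $A_2$. Convolution with $(\tau + i\omega)^{-1}$ is therefore bounded on the corresponding weighted $L^2$ spaces, uniformly in $\omega$ \cite{HMW}. Expansion in an orthonormal basis extends this to functions with values in $L^2_{-\nu}$, and the lemma follows.
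\end{proof}

\begin{theorem}\label{thm:cauchy}
Let $H = -\Delta + b\cdot\nabla + V$, with domain $H^2(\R^d)$.
\begin{enumerate}[label=\rm(\alph*),wide,labelindent=0pt]
\item If $|b| + |V| \leq C\jb{x}^{-1-\epsilon}$ and $b$ satisfies \eqref{eq:reg}, then $-iH$ generates a strongly continuous group on $L^2(\R^d)$.
\item There is a real, bounded, compactly supported $b \in \bigcap_{s < (d-1)/4}H^s$ such that, with $V = 0$, neither $iH$ nor $-iH$ generates a strongly continuous semigroup.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\omega_0 = X^2$, with $X$ as in Theorem \ref{thm:mag}. If $|\im\lambda| \geq \omega_0$ and $\lambda = z^2$ with $z \in \C_+$, then $\lambda$ is in the resolvent set of $H$ and
\[
(H - \lambda)^{-1} - R_0(z) = -R_0(z)(1 + K(z))^{-1}QR_0(z).
\]
For unit vectors $f,g \in L^2$, let $\phi(\lambda)$ be the corresponding matrix element of this difference. By \eqref{eq:inverse},
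\[
|\phi(\lambda)| \leq C\big(\norm{\nabla R_0(z)f}_{-\nu} + \norm{R_0(z)f}_{-\nu}\big)\norm{R_0(z)^*g}_{-\nu}.
\]
Lemma \ref{lem:smoothing} and the Cauchy--Schwarz inequality give
\[
\sup_{|\omega| \geq \omega_0}\int_\R|\phi(\tau + i\omega)|\dd\tau \leq C.
\]
So $\phi$ belongs to the Hardy space of exponent one in each half-plane $\pm\im\lambda > \omega_0$, and Cauchy's formula yields
\[
\frac{|\phi^{(l-1)}(i\omega)|}{(l-1)!} \leq \frac{C}{(|\omega| - \omega_0)^l} \qquad (l \geq 1,\ |\omega| > \omega_0).
\]
The left hand side is the modulus of the matrix element of $(H - i\omega)^{-l} - (-\Delta - i\omega)^{-l}$. Hence $\norm{(H - i\omega)^{-l}} \leq (C+1)(|\omega| - \omega_0)^{-l}$. These are the Hille--Yosida conditions for $-iH$ to generate a group \cite[Section II.3]{EN}.

(b) Take $b = (a,0,\dots,0)$, with $a$ from Theorem \ref{thm:infinite}(b) for $\sigma = -1$. The imaginary parts of the eigenvalues $z_j^2$ and $\bar z_j^{\,2}$ tend to $+\infty$ and $-\infty$ respectively. The spectrum of a semigroup generator has real part bounded above, so neither $iH$ nor $-iH$ can be one.
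\end{proof}

\end{document}
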